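\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Strips on cores and decomposition numbers]{Strips on cores and decomposition numbers of the symmetric group}
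\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we determine $\binom{w+p-2}{w}$ complete columns of the decomposition matrix of every $p$-block of weight $w$ of a symmetric group. For fixed $w$ this is all but a proportion $O(1/p)$ of the columns. Each non-zero entry is an explicit product of binomial coefficients. The formula also holds for Hecke algebras and $q$-Schur algebras over any field, and the number of columns is best possible for a formula that does not depend on the field. The proof decomposes the projective modules obtained by adding a vertical strip and then a horizontal strip to a core. As a corollary, the theorems of Giannelli--Wildon and Hemmer--Turek on multiplicity-free columns are extended to $d$-balanced partitions for every $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition numbers of the symmetric groups are unknown in general, and most explicit formulae for them are confined to blocks of small weight or of a special kind. This paper gives a closed formula for a large family of columns in every block, in every prime characteristic. It extends the main theorem of Giannelli and Wildon \cite{GW} and its recent strengthening by Hemmer and Turek \cite{HT}.

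Specht modules $S^\lambda$ and simple modules $D^\mu$ are labelled as in \cite{James}, and $d_{\lambda\mu}=[S^\lambda:D^\mu]$. Fix an integer $e\ge2$; for symmetric groups $e$ is the characteristic $p$. The \emph{beads} of a partition $\lambda$ are the integers $\lambda_r-r$ for $r\ge1$, and all other integers are its \emph{gaps}. A \emph{runner} is a residue class modulo $e$. The \emph{content} of the box in row $r$ and column $s$ is $s-r$.

A partition $\lambda$ of weight $w$ is obtained from its $e$-core by adding $w$ rim $e$-hooks. Let $q_1(\lambda)\le\cdots\le q_w(\lambda)$ be the contents of the north-east boxes of these hooks. Let $z_j(\lambda)$ be the number of gaps of $\lambda$ in the interval $(q_j(\lambda)-e,\,q_j(\lambda)]$, and put $z(\lambda)=(z_1(\lambda),\dots,z_w(\lambda))$. We call $\lambda$ \emph{increasing} if $z(\lambda)$ is weakly increasing. These notions are due to Chuang, Miyachi and Tan \cite{CMT}, who use the term `$0$-increasing'.

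Given an $e$-core $\rho$, let $\tau_1<\cdots<\tau_e$ be its \emph{first gaps}, that is, its least gaps on the $e$ runners. Put $\tau_0=-\infty$ and $\tau_{e+1}=\infty$. We say that $\lambda/\rho$ is \emph{thin} if $\rho\subseteq\lambda$ and $\lambda/\rho$ contains no $2\times2$ square. We call $\rho$ a \emph{base} for $\mu$ if $\mu/\rho$ is thin and
\[ \tau_{z_j(\mu)}<q_j(\mu)\le\tau_{z_j(\mu)+1}\quad\text{for all $j$.} \]
A base need not be the $e$-core of $\mu$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $e=p$ be any prime. Every $p$-block of weight $w$ of a symmetric group contains exactly $\binom{w+p-2}{w}$ increasing $p$-regular partitions, and each of them has a base. Let $\mu$ be such a partition and let $\rho$ be any base for $\mu$. If $\lambda$ lies in the block of $\mu$ and $\lambda/\rho$ is thin, then $d_{\lambda\mu}$ is the number of distinct rearrangements $(y_1,\dots,y_w)$ of $z(\mu)$ such that
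\begin{equation}\label{eq:adm}
\tau_{y_j}\le q_j(\lambda)\le\tau_{y_j+1}\quad\text{for all $j$.}
\end{equation}
For all other $\lambda$ we have $d_{\lambda\mu}=0$.
\end{theorem}

A base is constructed explicitly in Proposition~\ref{prop:base}. Condition \eqref{eq:adm} determines $y_j$ unless $q_j(\lambda)$ is some $\tau_c$, in which case $y_j\in\{c-1,c\}$. So each non-zero $d_{\lambda\mu}$ is a product of binomial coefficients, and the column is multiplicity-free if no two entries of $z(\mu)$ differ by exactly one. Example~\ref{ex:main} shows that larger entries do occur.

For fixed $w$, the number of $p$-regular partitions in a block of weight $w$ is a polynomial in $p$ with leading term $p^w/w!$. Hence the proportion of columns given by Theorem~\ref{thm:main} tends to $1$ as $p\to\infty$. For the columns found in \cite{HT} the limit is $2^{-w}$.

We prove the theorem in greater generality. Let $F$ be a field and let $\xi\in F^\times$ be such that $e$ is the least positive integer with $1+\xi+\cdots+\xi^{e-1}=0$. For partitions $\lambda$, $\mu$ of $n$, put $d_{\lambda\mu}=[W^{\lambda'}:L^{\mu'}]$, where $W^{\lambda'}$ and $L^{\mu'}$ are the Weyl module and the simple module for the $\xi$-Schur algebra $S_\xi(n,n)$ over $F$, labelled by the conjugate partitions. When $\mu$ is $e$-regular this equals $[S^\lambda:D^\mu]$ for the Hecke algebra of $S_n$. When $\xi=1$ that algebra is $FS_n$.

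\begin{theorem}\label{thm:schur}
Let $e\ge2$. Every block of weight $w$ contains exactly $\binom{w+e-1}{w}$ increasing partitions, of which $\binom{w+e-2}{w}$ are $e$-regular. Each increasing partition $\mu$ has a base, and the formula for $d_{\lambda\mu}$ in Theorem~\ref{thm:main} holds for every $F$ and $\xi$.
\end{theorem}

The corresponding canonical basis vectors of the Fock space are given in Theorem~\ref{thm:graded}.

Following \cite{Turek}, say that $\mu$ is \emph{$d$-balanced} if each hook of $\mu$ of length divisible by $e$ has arm length divisible by $d$. The \emph{$d$-runner matrix} of $\lambda$ records, for $i\in\Z/e\Z$ and $0\ne j\in\Z/d\Z$, the number of $r$ such that $\lambda_r-r\equiv i \pmod e$ and $\lambda_r\equiv j\pmod d$.

\begin{corollary}\label{cor:balanced}
Let $d,e\ge2$ and let $\mu$ be $d$-balanced. For every $F$ and $\xi$ we have $d_{\lambda\mu}=1$ if $\lambda$ and $\mu$ have the same size, $e$-core and $d$-runner matrix, and $d_{\lambda\mu}=0$ otherwise.
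\end{corollary}

Theorem~\ref{thm:schur} does not give every column, but no formula independent of the field can give more columns in every block.

\begin{proposition}\label{prop:sharp}
Let $e$ be prime. Consider a block of weight $w$ such that any two first gaps of its core differ by more than $2we$. If $\mu$ is an $e$-regular partition in this block, then the column labelled by $\mu$ is the same for all $F$ and $\xi$ if and only if $\mu$ is increasing.
\end{proposition}

\subsection*{Background on decomposition numbers}
General accounts may be found in \cite[Chapter~6]{Mathas} and \cite[\S1]{GW}. For blocks of weights two and three see \cite{Richards} and \cite{Fayers}, and for Rouquier blocks see \cite{CT,LM,JLM}. When $F$ has characteristic zero the decomposition numbers can be computed recursively from the canonical basis \cite{LLT,LT,VV}. In characteristic $p$ they can differ from these values even when $w<p$, as shown by Williamson \cite{Williamson}; see also \cite{Speyer}. Theorem~\ref{thm:schur} shows that this never happens in an increasing column, whatever the weight.

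Let $p$ be odd. Giannelli and Wildon \cite[Theorem~1.1]{GW} considered the set $\mathcal E_k(\gamma)$ of partitions of least weight $w_k(\gamma)$ among those with $p$-core $\gamma$ and exactly $k$ odd parts. Assuming that $k<p$ or $w_{k-p}(\gamma)\ne w_k(\gamma)-1$, they used twisted Foulkes modules to show that $\mathcal E_k(\gamma)$ is a disjoint union of supports of multiplicity-free columns. Turek \cite{Turek} introduced $d$-runner matrices and $d$-balanced partitions in connection with this result and the Mullineux map.

The closest earlier result is that of Hemmer and Turek \cite[Theorem~1.1]{HT}. It is Corollary~\ref{cor:balanced} for $d=2$, with $e$ an odd prime and $\mu$ an $e$-regular partition, for symmetric groups and for Hecke algebras in characteristic zero. By \cite{HT2} it gives $\binom{w+(p-3)/2}{w}$ columns in each block. They note that their method does not extend to $d>2$, and they report work in progress on that case and on Hecke algebras by Gustavsson, Law, Putignano, Speyer and Turek. Their results on the summands of Foulkes modules are not addressed here.

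In another direction, Chuang, Miyachi and Tan \cite{CMT} found, in characteristic zero, the columns for which each entry of $z(\mu)$ exceeds the previous one by at least four. These columns are also covered by Theorem~\ref{thm:schur}.

\subsection*{Outline}
In \S2 we recall what we need about the abacus and the Fock space. In \S3 we construct bases and count increasing partitions. In \S4 we add a vertical strip and then a horizontal strip to a core. The $q$-Vandermonde identity splits the resulting vector into pieces, and we show that these pieces are canonical basis vectors. Adding strips takes projective modules to projective modules over any field. In \S5 we combine this with the adjustment matrix and a downward induction to prove Theorems~\ref{thm:main} and~\ref{thm:schur}. The final section contains an example and the proofs of Corollary~\ref{cor:balanced} and Proposition~\ref{prop:sharp}. There we also remove the hypothesis from the theorem of Giannelli and Wildon, by passing to the Schur algebra.

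\section{Preliminaries on the abacus and the Fock space}

\subsection*{The abacus}
See \cite[\S2.7]{JK} for background. By a \emph{block} we mean the set of partitions with a given size and $e$-core. Equivalently, it is the set of partitions with given numbers of boxes of each \emph{residue} (content modulo $e$).

Let $b_\lambda$ be the indicator function of the beads of $\lambda$, and let $H_\lambda(x)$ be the number of gaps less than $x$. Then $\lambda$ has $H_\lambda(x)-\max(x,0)$ boxes of content $x$. So $\lambda/\rho$ is thin if and only if $H_\lambda-H_\rho$ takes values in $\{0,1\}$. A bead $x$ corresponds to a row of length $H_\lambda(x)$. The hooks of length divisible by $e$, which we call \emph{$e$-divisible}, correspond to pairs $x<y$ on one runner with $x$ a gap and $y$ a bead. The arm length of such a hook is the number of gaps strictly between $x$ and $y$.

Let $g_\lambda(x)=H_\lambda(x+1)-H_\lambda(x+1-e)$ be the number of gaps in $(x-e,x]$. Thus $z_j(\lambda)=g_\lambda(q_j(\lambda))$ and
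\begin{equation}\label{eq:g}
g_\lambda(x)-g_\lambda(x-1)=b_\lambda(x-e)-b_\lambda(x).
\end{equation}
For a core $\rho$ we have $g_\rho(x)=|\{c:\tau_c\le x\}|$. Hence $\rho$ is a base for $\mu$ if and only if $\mu/\rho$ is thin and $g_\mu(q_j)=g_\rho(q_j-1)$ for each $q_j=q_j(\mu)$.

Adding a rim $e$-hook whose north-east box has content $q$ moves a bead from $q-e$ to $q$, and adds $1$ to $H_\lambda$ on $(q-e,q]$. Let $m_\lambda(x)$ be the number of $j$ with $q_j(\lambda)=x$, and let $N_\lambda(x)$ be the number with $q_j(\lambda)\ge x$. If $\gamma$ is the core of $\lambda$ then
\begin{equation}\label{eq:N}
m_\lambda(x)=\sum_{t\ge0}(b_\lambda-b_\gamma)(x+te),\qquad
N_\lambda(x)=\sum_{t\ge0}(H_\lambda-H_\gamma)(x+te).
\end{equation}
In particular the $q_j(\lambda)$ do not depend on the choice of hooks. It also follows that $m_\lambda(x)$ is the smaller of two numbers: the number of gaps before $x$ on its runner, and the number of beads at or after $x$ on its runner.

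We call $x$ \emph{active} if $m_\lambda(x)>0$. The active positions on a runner are those after its first gap and not after its last bead. By \eqref{eq:g}, $g_\lambda(x)<g_\lambda(x-1)$ only if $x$ is active.

Let $\kappa(\lambda)$ be the sum of the contents of the boxes of $\lambda$. If $\lambda\lhd\mu$ in the dominance order then $\kappa(\lambda)<\kappa(\mu)$. For $\lambda$ and $\mu$ in the same block we have $\kappa(\lambda)-\kappa(\mu)=e\sum_x(N_\lambda-N_\mu)(x)$.

\subsection*{The Fock space}
Let $\mathcal F$ be the free $\Z[v,v^{-1}]$-module on the set of partitions, and let $\mathcal L$ be the $\Z[v]$-span of the partitions. Leclerc and Thibon \cite{LT} defined a semilinear bar involution on $\mathcal F$, and a basis of bar-invariant vectors
\[ G(\mu)=\sum_\lambda d_{\lambda\mu}(v)\lambda\in\mu+v\mathcal L. \]
The sum is over $\lambda\unlhd\mu$ in the block of $\mu$. A bar-invariant element of $\mathcal L$ that is congruent modulo $v\mathcal L$ to $\sum a_\nu\nu$, with $a_\nu\in\Z$, is equal to $\sum a_\nu G(\nu)$.

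For functions $f$, $f'$ on $\Z$ write $f^+(x)=f(x+1)$ and
\[ \langle f,f'\rangle=\sum_{x<y,\ x\equiv y\ (\mathrm{mod}\ e)}f(x)f'(y). \]
All such sums below are finite, and $\langle f^+,f'^+\rangle=\langle f,f'\rangle$. For $\ba=(a_i)_{i\in\Z/e\Z}$ with $a_i\in\N_0$, define a linear operator on $\mathcal F$ by
\begin{equation}\label{eq:V}
V_{\ba}\lambda=\sum_\nu v^{\langle u^+-u,\;b_\lambda-u^+\rangle}\,\nu,\qquad u=H_\nu-H_\lambda,
\end{equation}
where the sum is over all $\nu$ such that $\nu/\lambda$ is a vertical strip with $a_i$ boxes of residue $i$ for each $i$.

The exponent in \eqref{eq:V} equals $\langle u,u^+-u\rangle+\langle u,n\rangle$, where $n(y)=b_\lambda(y-1)-b_\lambda(y)$ is the number of addable minus removable boxes of content $y$. So $V_{\ba}$ is the action of the element $\mathbf f_{\ba}$ of the Hall algebra of the cyclic quiver, as defined by Varagnolo and Vasserot \cite[\S\S6.1, 6.2]{VV}. It commutes with the bar involution, by \cite[Theorem~6.3, Proposition~7.5 and \S10.1]{VV}. If $a_i=k$ and all other entries vanish then $V_{\ba}$ is the usual divided power $f_i^{(k)}$.

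\subsection*{Projective modules}
For given $F$ and $\xi$ let $C_\mu=\sum_\lambda d_{\lambda\mu}\lambda$, and let $G_\mu$ be the value of $G(\mu)$ at $v=1$. The following facts are standard.

\begin{proposition}\label{prop:facts}\
\begin{enumerate}
\item[(i)] $C_\mu=G_\mu+\sum_\nu a_{\nu\mu}G_\nu$ with $a_{\nu\mu}\in\N_0$, where the sum is over $\nu\lhd\mu$ in the block of $\mu$. If $F$ has characteristic zero then $C_\mu=G_\mu$.
\item[(ii)] At $v=1$, each $V_{\ba}$ sends each $C_\mu$ to an $\N_0$-linear combination of the $C_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) combines the main theorem of \cite{VV} with the existence of the adjustment matrix \cite[Chapter~6]{Mathas}. For (ii), $d_{\lambda\mu}$ is the multiplicity of $W^{\lambda'}$ in a Weyl filtration of the projective cover of $L^{\mu'}$. The tensor product of a projective module with a divided power of the natural module is projective (see \cite[\S2.1]{Donkin} for the dual statement). By Pieri's rule, this operation adds a vertical strip to $\lambda$ in all possible ways. Projecting onto a block fixes the residues of the strip.
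\end{proof}

The coefficients of $G_\nu$ are non-negative, so (i) implies that $C_\mu\ge G_\mu$ coefficientwise. If $\rho$ is a core then $G(\rho)=C_\rho=\rho$.

\section{Increasing partitions and their bases}

\subsection*{Existence of bases}
Let $\mu$ be increasing, and write $b=b_\mu$ and $g=g_\mu$. Let $\zeta(x)$ be the value of $g$ at the least active position that is at least $x$, or $e+1$ if there is none. Then $\zeta$ is weakly increasing. Put $a(x)=g(x-1)-\zeta(x)$, and for $x\le y$ on one runner put
\[ A(x,y)=a(x+e)+a(x+2e)+\cdots+a(y). \]
Note that $a(x)\le0$ for $x\ll0$ and $a(x)<0$ for $x\gg0$. If $x$ is active then $\zeta(x)=g(x)$. If not, then $\zeta(x+1)=\zeta(x)$ and $b(x-e)\ge b(x)$. Hence \eqref{eq:g} gives
\begin{equation}\label{eq:act}
A(x,y)=b(y)-b(x)
\end{equation}
if $x+e,\dots,y$ are all active, and
\begin{equation}\label{eq:inact}
A(x+1,y+1)=A(x,y)+b(x)-b(y)\ge A(x,y)
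\end{equation}
if none of them is active.

\begin{lemma}\label{lem:A}
We have $A(x,y)\le1$ for all $x\le y$ on one runner.
\end{lemma}

\begin{proof}
Suppose not. Among the counterexamples with $y-x$ least, take the one with $x$ greatest. By \eqref{eq:act} and \eqref{eq:inact}, the positions $x+e,\dots,y$ include both active and inactive ones. So $x<u<y$, where $u$ is either the first gap or the last bead on the runner. By minimality $A(x,u)=A(u,y)=1$. If $u$ is the first gap then \eqref{eq:inact} gives $A(x+1,u+1)=2$. If $u$ is the last bead then it gives $A(u+1,y+1)=2$. Both contradict minimality.
\end{proof}

\begin{proposition}\label{prop:base}
Define $h(y)=\max_xA(x,y)$, where $x$ ranges over the positions $x\le y$ on the runner of $y$. Then $\mu$ has a base $\rho$ with $H_\rho=H_\mu-h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:A}, $h$ takes values in $\{0,1\}$. It satisfies
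\[ h(y)=\max\{0,\,h(y-e)+a(y)\} \]
and has finite support. By \eqref{eq:act} and Lemma~\ref{lem:A},
\begin{equation}\label{eq:hook}
\begin{gathered}
\text{if $x<y$ are a gap and a bead on one runner}\\
\text{then $h(x)=0$ and $h(y)=1$.}
\end{gathered}
\end{equation}
Put $b'(x)=b(x)+h(x+1)-h(x)$ and $g'(x)=g(x)+h(x+1-e)-h(x+1)$. Then $g'(x)-g'(x-1)=b'(x-e)-b'(x)$, and the recurrence for $h$ says that
\begin{equation}\label{eq:gprime}
g'(x-1)=\min\{\zeta(x),\,g(x-1)+h(x-e)\}.
\end{equation}

We claim that $g'(x-1)\le g'(x)$. Since $g'(x-1)\le\zeta(x)\le\zeta(x+1)$, it suffices to prove that $g'(x-1)\le g(x)+h(x+1-e)$. This is clear if $x$ is active, since then $\zeta(x)=g(x)$. Let $x$ be inactive and put $y=x-e$. By \eqref{eq:g} and \eqref{eq:gprime} it suffices to prove that
\[ b(y)-b(x)+h(y+1)-h(y)\ge0. \]
As $b(y)\ge b(x)$, we may assume that $b(y)=b(x)$ and $h(y)=1$, and we must show that $h(y+1)=1$. Choose $y_0$ with $A(y_0,y)=1$.

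If $x$ is a bead then its runner has no gap before $x$, and \eqref{eq:inact} gives $A(y_0+1,y+1)\ge1$. Otherwise $y$ is a gap, and by \eqref{eq:hook} the last bead $u$ on its runner satisfies $u<y$. If $y_0\ge u$ then \eqref{eq:inact} again gives $A(y_0+1,y+1)\ge1$. If $y_0<u$ then $A(u,y)\ge0$ by Lemma~\ref{lem:A}, and so $A(u+1,y+1)\ge1$. This proves the claim.

Thus $b'$ is weakly decreasing along each runner. It agrees with $b$ outside a finite set, so it takes values in $\{0,1\}$. Therefore $H_\mu-h=H_\rho$ for a core $\rho$ with $b_\rho=b'$ and $g_\rho=g'$, and $\mu/\rho$ is thin.

Finally, let $q$ be active. If $q-e$ is a gap then $g(q-1)\ge g(q)$. If $q-e$ is a bead then $h(q-e)=1$ by \eqref{eq:hook}. In both cases \eqref{eq:gprime} gives $g_\rho(q-1)=\zeta(q)=g(q)$.
\end{proof}

\subsection*{Counting increasing partitions}
The following parametrization goes back to \cite{CMT}. We include a proof, modelled on the least action principle for chip-firing.

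\begin{proposition}\label{prop:count}
The map $\mu\mapsto z(\mu)$ is a bijection from the increasing partitions with core $\gamma$ and weight $w$ to the sequences $0\le z_1\le\cdots\le z_w\le e-1$. An increasing partition $\mu$ is $e$-regular if and only if $z(\mu)$ has no zero entry.
\end{proposition}

\begin{proof}
Since $q_w(\mu)$ is a bead, $z_w(\mu)\le e-1$. A partition fails to be $e$-regular exactly when it has an $e$-hook of arm length zero. Such a hook gives a zero entry of $z(\mu)$. Conversely, $q_1(\mu)-e$ is a gap, so $z_1(\mu)=0$ gives such a hook.

Now fix $z$, and put $z_0=-\infty$ and $z_{w+1}=\infty$. For a function $n:\Z\to\{0,\dots,w\}$ let
\[ g^n(x)=g_\gamma(x)+n(x-e)-2n(x)+n(x+e). \]
By \eqref{eq:N}, if $n(x)=|\{j:q_j(\lambda)\le x\}|$ then $g^n=g_\lambda$. Call $n$ \emph{feasible} if $n(x)=0$ for $x\ll0$ and $g^n(x)\ge z_{n(x)}$ for all $x$. The zero function is feasible.

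Choose $x_0$ such that $g_\gamma$ vanishes below $x_0$. Below $x_0$, a feasible function is convex along each runner wherever it is positive. Being bounded by $w$, it must vanish below $x_0-we$. Hence the pointwise maximum $n$ of all feasible functions is feasible. The function $x\mapsto n(x-1)$ is also feasible, so $n$ is weakly increasing. Its eventual value is $w$, since otherwise we could add $1$ at all large $x$.

Put $\alpha(x)=g^n(x-1)-z_{n(x-1)+1}$. The sum of $\alpha$ over any set of consecutive positions on a runner is at most $1$. Indeed, in a shortest counterexample $I$, either there is one term and it is at least $2$, or the end terms are at least $1$ and the others at least $0$. In both cases, adding $1$ to $n(x-1)$ for all $x\in I$ gives a larger feasible function.

Let $m(x)=n(x)-n(x-1)$ and $b(x)=b_\gamma(x)+m(x)-m(x+e)$. If $m(x)>0$ then
\[ \alpha(x)=b(x)-b(x-e)+\eta(x),\quad\text{where}\quad \eta(x)=g^n(x)-z_{n(x-1)+1}\ge0. \]
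Let $u+e,\dots,u'$ be a maximal set of consecutive positions on a runner at which $m>0$. Then $b(u)\le0$ and $b(u')\ge1$. Summing $\alpha$ over the set shows that $b(u)=0$, $b(u')=1$, and $\eta$ vanishes on the set. Summing over initial and final segments shows that $0\le b(x)\le1$ for the intermediate $x$. Elsewhere $b=b_\gamma$.

So $b=b_\mu$ for a partition $\mu$ with core $\gamma$ and $m_\mu=m$. If $m(x)>0$ then $z_{n(x)}\le g_\mu(x)=z_{n(x-1)+1}$. Therefore $z(\mu)=z$.

For uniqueness, suppose that $\nu$ lies in the same block and $z(\nu)=z$. Put $n'(x)=|\{j:q_j(\nu)\le x\}|$. Since $g_\nu$ decreases only at active positions, $n'$ is feasible, and so $n'\le n$. Suppose that $n'\ne n$. Let $I$ be a maximal set of consecutive positions on a runner at which $n-n'$ attains its maximum. Then $\sum_{x\in I}(g_\nu-g^n)(x)\ge2$, and $g^n(x)\ge z_{n'(x)+1}$ for $x\in I$. Hence $\sum_{x\in I}(g_\nu(x)-z_{n'(x)+1})\ge2$. This contradicts Lemma~\ref{lem:A} for $\nu$.
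\end{proof}

\subsection*{Thin shapes over a core}
Fix a core $\rho$. Call a position \emph{low} if it is a bead of $\rho$, and \emph{high} otherwise. Suppose that $\lambda/\rho$ is thin, and let $h=H_\lambda-H_\rho$. Since $b_\lambda=b_\rho+h-h^+$, each position $x$ has one of the following six types.
\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{low}}&\multicolumn{3}{c}{\text{high}}\\
\text{type}&\tB&\tY&\tM&\tO&\tX&\tP\\ \hline
(h(x),h(x+1))&(0,0)&(1,1)&(0,1)&(0,0)&(1,1)&(1,0)\\
\text{in $\lambda$}&\text{bead}&\text{bead}&\text{gap}&\text{gap}&\text{gap}&\text{bead}
\end{array}
\]
If $x$ has type $\tX$ then the box of $\lambda/\rho$ of content $x+1$ is immediately to the right of the box of content $x$. If $x$ has type $\tY$ then it is immediately above it.

An \emph{inversion} is a pair $x<y$ on one runner whose types are $(\tM,\tB)$ or $(\tX,\tP)$. Let $\inv(\lambda)$ be the number of inversions. Let $M_c(\lambda)$, $P_c(\lambda)$ and $X_c(\lambda)$ be the numbers of positions of types $\tM$, $\tP$ and $\tX$ on the runner of $\tau_c$. The difference $M_c-P_c$ depends only on the block of $\lambda$, and
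\begin{equation}\label{eq:min}
m_\lambda(\tau_c)=\min(M_c,P_c).
\end{equation}
Moreover $X_c(\lambda)=\sum_{t\ge0}h(\tau_c+1+te)$. So if $\lambda/\rho$ and $\mu/\rho$ are thin, with $\lambda$ and $\mu$ in the same block, then \eqref{eq:N} gives
\begin{equation}\label{eq:X}
X_c(\lambda)-X_c(\mu)=N_\lambda(\tau_c+1)-N_\mu(\tau_c+1).
\end{equation}

\begin{lemma}\label{lem:inv}
If $\rho$ is a base for $\mu$ then $\inv(\mu)=0$ and $X_e(\mu)=0$.
\end{lemma}

\begin{proof}
We have $g_\mu(q)=g_\rho(q)+h(q+1)-h(q+1-e)$. So $h(q+1)=h(q+1-e)$ whenever $q$ is active and is not a first gap of $\rho$. If $x<y$ is an inversion then this applies to all of $x+e,\dots,y$. But $h(x+1)=1$ and $h(y+1)=0$, a contradiction.

All positions greater than $\tau_e-e$ are high, so $h$ is weakly decreasing on them. If $X_e(\mu)>0$, then the greatest $y$ with $h(y)=1$ exceeds $\tau_e$. Then $y-e$ and $y$ have types $\tX$ and $\tP$, and so form an inversion.
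\end{proof}

\begin{lemma}\label{lem:compare}
Let $\lambda\ne\mu$ lie in the same block, with $\lambda/\rho$ and $\mu/\rho$ thin. If $\inv(\mu)=0$ and $X_c(\lambda)\le X_c(\mu)$ for all $c$, then $\kappa(\lambda)<\kappa(\mu)$.
\end{lemma}

\begin{proof}
Let $f=N_\lambda-N_\mu$. This function is non-zero and finitely supported, and it suffices to show that $f\le0$. Suppose instead that its maximum is positive. Let $x$ be least such that the maximum is attained at $x+1$. Let $y\ge x$ be greatest on the runner of $x$ such that it is attained at all of $x+1,x+e+1,\dots,y+1$.

Put $h=H_\mu-H_\rho$. By \eqref{eq:N} we have $f(u)-f(u+e)=H_\lambda(u)-H_\mu(u)$ for all $u$. Hence $h(x+1-e)=1$ and $h(y+1)=0$. Also $m_\lambda(x)-m_\mu(x)=f(x)-f(x+1)<0$, so $x$ is active for $\mu$.

Let $\tau_c$ be the first gap of $\rho$ on the runner of $x$. By \eqref{eq:X} we have $f(\tau_c+1)\le0$, so either $\tau_c<x$ or $\tau_c>y$. In the first case $x-e$ has type $\tX$ for $\mu$, and there is a bead at or after $x$, which has type $\tP$. In the second case $y$ has type $\tB$, and there is a gap before $x$, which has type $\tM$. Either way $\mu$ has an inversion, a contradiction.
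\end{proof}

\section{Adding two strips to a core}

For $m\in\N_0$ and $s\in\Z$ define the Gaussian binomial coefficient $\qbinom ms=\sum_Sv^{i(S)}$. Here $S$ ranges over the $s$-subsets of $\{1,\dots,m\}$, and $i(S)$ is the number of pairs $x<y$ with $x\notin S$, $y\in S$, minus the number with $x\in S$, $y\notin S$. This Laurent polynomial is bar-invariant. It vanishes unless $0\le s\le m$, and then its lowest term is $v^{-s(m-s)}$.

Fix a core $\rho$ and a block $\B$ containing some $\lambda$ with $\lambda/\rho$ thin. For $\br\in\Z^e$ with $r_e=0$, define
\begin{equation}\label{eq:Phi}
\Phi_{\br}=\sum_\lambda v^{\inv(\lambda)}\prod_{c=1}^e v^{s_c\max(M_c,P_c)}\qbinom{\min(M_c,P_c)}{s_c}\,\lambda .
\end{equation}
The sum is over all $\lambda\in\B$ with $\lambda/\rho$ thin, and $M_c=M_c(\lambda)$, $P_c=P_c(\lambda)$ and $s_c=r_c-X_c(\lambda)$. In this section we prove the following theorem.

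\begin{theorem}\label{thm:graded}
If $\Phi_{\br}\ne0$ then there is a unique $\mu_{\br}\in\B$ such that $\mu_{\br}/\rho$ is thin, $\inv(\mu_{\br})=0$ and $X_c(\mu_{\br})=r_c$ for all $c$. Moreover $\Phi_{\br}=G(\mu_{\br})$. In particular, if $\rho$ is a base for $\mu\in\B$ then $G(\mu)=\Phi_{\br}$, where $r_c=X_c(\mu)$.
\end{theorem}

\subsection*{First step: horizontal strips}
Suppose that $\ba$ has a zero entry $a_i$. Define
\[ U_{\ba}=f_{i-1}^{(a_{i-1})}\cdots f_{i+2}^{(a_{i+2})}f_{i+1}^{(a_{i+1})}, \]
a product of $e-1$ operators of the form \eqref{eq:V}.

\begin{lemma}\label{lem:U}
We have $U_{\ba}\sigma=\sum_\lambda v^{\langle t^+-t,\;b_\sigma+t\rangle}\lambda$, where $t=H_\lambda-H_\sigma$. The sum is over all $\lambda$ such that $\lambda/\sigma$ is a horizontal strip with $a_j$ boxes of residue $j$ for each $j$.
\end{lemma}

\begin{proof}
Boxes of residue $j-1$ are never added after boxes of residue $j$. So no two added boxes share a column, and each horizontal strip with the given residues arises exactly once. Let $t_j$ be the restriction of $t$ to the runner $j$. Then $t_j^+$ is supported on the runner $j-1$. By \eqref{eq:V}, the boxes of residue $j$ contribute
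\[ \langle t_j^+-t_j,b_\sigma\rangle+\langle t_j^+,t_{j-1}\rangle-\langle t_j,t_j\rangle \]
to the exponent. Summing over $j$ gives the result.
\end{proof}

\subsection*{Second step: the product of two strips}
For $\lambda\in\B$ with $\lambda/\rho$ thin, let $n_c$ be the number of boxes of $\lambda/\rho$ of residue $\tau_c+1$. Put $\delta_c=\max(M_c-P_c,0)$ for $c<e$, and $\delta_e=0$. These numbers depend only on $\B$.

Suppose that $\Phi_{\br}\ne0$, and put $k_c=r_c+\delta_c$. For any $\lambda$ occurring in $\Phi_{\br}$ we have
\[ 0\le r_c\le X_c+\min(M_c,P_c)\le n_c-\delta_c. \]
So $0\le k_c\le n_c$ and $k_e=0$. We may therefore define
\[ \Psi_{\br}=U_{\ba}V_{\ba'}\,\rho, \]
where $\ba$ and $\ba'$ have the entries $k_c$ and $n_c-k_c$, respectively, at the residue $\tau_c+1$.

\begin{proposition}\label{prop:Psi}
If $\Phi_{\br}\ne0$ then
\[ \Psi_{\br}=\sum_{\bj}\prod_{c=1}^e\qbinom{\delta_c}{j_c}\,\Phi_{\br+\bj}, \]
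where the sum is over all $\bj\in\Z^e$ with $0\le j_c\le\delta_c$ for each $c$.
\end{proposition}

\begin{proof}
A vertical strip followed by a horizontal strip contains no $2\times2$ square. So only partitions $\lambda\in\B$ with $\lambda/\rho$ thin occur in $\Psi_{\br}$. Fix such a $\lambda$, and let $h=H_\lambda-H_\rho$. We denote the set of positions of a given type, and its indicator function, by the name of the type.

Consider the ways of writing $h=u+t$, where $u$ describes a vertical strip added to $\rho$ and $t$ describes a horizontal strip added afterwards. The box of content $x+1$ must lie in the horizontal strip if $x\in\tX$, and in the vertical strip if $x\in\tY$. If $x\in\tM$ it may lie in either, and there are no further conditions. So these decompositions correspond to the subsets $\tS\subseteq\tM$, with
\[ t^+=\tX+\tS,\qquad b_\rho-u^+=\tB+\tS,\qquad h^+-h=\tM-\tP. \]
The residues of the strips are correct if and only if $\tS$ has $k_c-X_c$ elements on the runner of $\tau_c$, for each $c$.

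By \eqref{eq:V} and Lemma~\ref{lem:U}, the exponent of $v$ for this decomposition is
\begin{align*}
&\langle u^+-u,\,b_\rho-u^+\rangle+\langle t^+-t,\,b_\rho+u-u^++t\rangle\\
&\qquad=\langle h^+-h,\,b_\rho-u^+\rangle+\langle t^+,\,h-h^+\rangle\\
&\qquad=\langle\tM-\tP,\,\tB+\tS\rangle+\langle\tX+\tS,\,\tP-\tM\rangle\\
&\qquad=\inv(\lambda)+\langle\tS,\tP\rangle+\langle\tM,\tS\rangle-\langle\tS,\tM\rangle.
\end{align*}
The last line uses that on each runner the low positions precede the high ones. Summing over $\tS$, we find that the coefficient of $\lambda$ in $\Psi_{\br}$ is
\[ v^{\inv(\lambda)}\prod_{c=1}^e v^{(k_c-X_c)P_c}\qbinom{M_c}{k_c-X_c}. \]

If $c<e$ and $M_c\le P_c$, then the factor for $c$ is the one in \eqref{eq:Phi}. The same holds for $c=e$, since both factors are $1$ if $X_e=0$ and $0$ otherwise. In the remaining cases $M_c=P_c+\delta_c$, and we use the $q$-Vandermonde identity in the form
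\[ v^{sP}\qbinom{P+\delta}{s}=\sum_{i=0}^{\delta}\qbinom{\delta}{i}\,v^{(s-i)(P+\delta)}\qbinom{P}{s-i}. \]
This follows from the definition by splitting $\{1,\dots,P+\delta\}$ into two intervals. Taking $s=r_c+\delta_c-X_c$ and $j_c=\delta_c-i$ completes the proof.
\end{proof}

\subsection*{Third step: proof of Theorem~\ref{thm:graded}}
Each $\Psi_{\br}$ is bar-invariant, since $\rho$ is. Only finitely many $\Phi_{\br}$ are non-zero, and $\Phi_{\br}$ has coefficient $1$ in Proposition~\ref{prop:Psi}. By downward induction on $\sum_cr_c$, every $\Phi_{\br}$ is bar-invariant.

When the factor for $c$ in \eqref{eq:Phi} is non-zero, its lowest term has degree $s_c(s_c+|M_c-P_c|)$. Hence $\Phi_{\br}\in\mathcal L$. Modulo $v\mathcal L$ it is the sum of those $\lambda$ for which $\inv(\lambda)=0$ and $X_c(\lambda)=r_c$ for all $c$. By Lemma~\ref{lem:compare} there is at most one such $\lambda$. A non-zero bar-invariant vector cannot lie in $v\mathcal L$. So if $\Phi_{\br}\ne0$ then there is exactly one, namely $\mu_{\br}$, and $\Phi_{\br}=G(\mu_{\br})$. The final assertion follows from Lemma~\ref{lem:inv}.\qed

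\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:schur}}

We keep the notation of \S4, and let $F$ and $\xi$ be arbitrary.

\begin{proposition}\label{prop:field}
If $\Phi_{\br}\ne0$ and $\mu=\mu_{\br}$ then $C_\mu=G_\mu$.
\end{proposition}

\begin{proof}
We use downward induction on $\sum_cr_c$. Let $\psi$ be the value of $\Psi_{\br}$ at $v=1$. Since $\rho=C_\rho$, Proposition~\ref{prop:facts}(ii) shows that $\psi$ is an $\N_0$-linear combination of the $C_\nu$. By Proposition~\ref{prop:Psi}, Theorem~\ref{thm:graded} and induction,
\[ \psi=G_\mu+\sum_{\bj}\prod_{c=1}^e\binom{\delta_c}{j_c}\,C_{\mu_{\br+\bj}}, \]
where the sum is over the $\bj\ne0$ for which $\Phi_{\br+\bj}\ne0$. For each such $\bj$, Lemma~\ref{lem:compare} gives $\kappa(\mu)<\kappa(\mu_{\br+\bj})$. Hence $\mu$ does not dominate $\mu_{\br+\bj}$.

By Proposition~\ref{prop:facts}(i) we may write $G_\mu=C_\mu+\sum_{\nu\lhd\mu}a_\nu C_\nu$ with $a_\nu\in\Z$. By the previous paragraph, $a_\nu$ is the coefficient of $C_\nu$ in $\psi$, so $a_\nu\ge0$. Therefore $G_\mu\ge C_\mu$ coefficientwise. The opposite inequality was noted after Proposition~\ref{prop:facts}.
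\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:schur}]
The numbers of increasing partitions are given by Proposition~\ref{prop:count}, and bases exist by Proposition~\ref{prop:base}. Let $\rho$ be a base for $\mu$. By Theorem~\ref{thm:graded} and Proposition~\ref{prop:field}, $d_{\lambda\mu}=0$ unless $\lambda$ lies in the block of $\mu$ and $\lambda/\rho$ is thin. In that case \eqref{eq:min} and \eqref{eq:X} give
\begin{equation}\label{eq:binom}
d_{\lambda\mu}=\prod_{c=1}^e\binom{m_\lambda(\tau_c)}{s_c},\qquad s_c=N_\mu(\tau_c+1)-N_\lambda(\tau_c+1).
\end{equation}

Since $\rho$ is a base, $N_\mu(\tau_c+1)$ is the number of entries of $z(\mu)$ that are at least $c$. Let $(y_1,\dots,y_w)$ be any sequence satisfying \eqref{eq:adm}. Then $y_j\ge c$ if $q_j(\lambda)>\tau_c$, and $y_j<c$ if $q_j(\lambda)<\tau_c$. When $q_j(\lambda)=\tau_c$, we may choose $y_j$ freely in $\{c-1,c\}$. So the sequence is a rearrangement of $z(\mu)$ if and only if, for each $c$, exactly $s_c$ of these $m_\lambda(\tau_c)$ choices are equal to $c$. Hence \eqref{eq:binom} counts the required rearrangements. This proves Theorem~\ref{thm:schur}, and Theorem~\ref{thm:main} is the case $\xi=1$.
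\end{proof}

\section{Applications of Theorems~\ref{thm:main} and~\ref{thm:schur}}

We call a rearrangement of $z(\mu)$ satisfying \eqref{eq:adm} a \emph{labelling} of $\lambda$. Thus $c$ is allowed as a label at a position $q$ if and only if $g_\rho(q-1)\le c\le g_\rho(q)$.

\begin{example}\label{ex:main}
Let $p=3$ and $\mu=(6,3,2,1)$, which lies in the principal block of $S_{12}$. The $q_j(\mu)$ are $-1,1,2,5$, and $z(\mu)=(1,1,2,2)$. Proposition~\ref{prop:base} gives the base $\rho=(4,2,1,1)$, with first gaps $-4,1,6$.

For $\lambda=(5,3,2,1,1)$ the $q_j(\lambda)$ are $-2,1,1,4$. There are two labellings, $(1,1,2,2)$ and $(1,2,1,2)$, so $d_{\lambda\mu}=2$. Theorem~\ref{thm:graded} gives $d_{\lambda\mu}(v)=v+v^3$. The other non-zero entries of the column are $1$s in the rows
\begin{gather*}
(6,3,2,1),\ (6,3,1^3),\ (6,2^3),\ (6,2,1^4),\ (5,4,2,1),\ (5,4,1^3),\\
(5,2^3,1),\ (5,2^2,1^3),\ (4^2,2^2),\ (4^2,1^4),\ (4,3,2^2,1),\ (4,3,2,1^3).
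\end{gather*}
\end{example}

\subsection*{Balanced partitions}
Fix $d\ge2$.

\begin{lemma}\label{lem:bal}
If $\mu$ is $d$-balanced then $\mu$ is increasing, and $d$ divides every entry of $z(\mu)$.
\end{lemma}

\begin{proof}
If $x<y$ are a gap and a bead on one runner, then $H_\mu(x+1)\equiv H_\mu(y+1)\pmod d$. So $H_\mu(x+1)$ is constant modulo $d$ as $x$ runs from the first gap to the last bead of a runner. Hence $d$ divides $g_\mu(q)$ for every active $q$. Now $g_\mu$ changes by at most $1$ at each step, and it decreases only on reaching an active position. So it never steps down from a multiple of $d$, and therefore $z(\mu)$ is weakly increasing.
\end{proof}

Write $\lambda\sim\nu$ if $\lambda$ and $\nu$ have the same $e$-core and $d$-runner matrix. Give a position $x$ the \emph{colour} $(x\bmod e,\,H_\lambda(x)\bmod d)$. Then $\lambda\sim\nu$ if and only if, for $x_0\ll0$, the two partitions have the same number of beads $x\ge x_0$ of each colour.

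Call an $e$-divisible hook \emph{bad} if its arm length is congruent to $-1$ modulo $d$. A bad hook is the same as a gap followed by a bead of the same colour. So in a partition without bad hooks, a position $x\ge x_0$ is a bead exactly when the beads of its colour are not all in $[x_0,x)$. The colour of $x$ is determined by the earlier positions. Hence each $\sim$-class contains at most one partition without bad hooks.

This fact, and the idea of reaching that partition by successive moves, are due to Turek \cite{Turek}. What we need in addition is the last assertion of the next lemma.

\begin{lemma}\label{lem:move}
If $\lambda$ has a bad hook, then there exists $\nu\sim\lambda$ such that one of the following holds.
\begin{enumerate}
\item[(i)] $|\nu|<|\lambda|$.
\item[(ii)] $|\nu|=|\lambda|$ and $\kappa(\nu)>\kappa(\lambda)$. Moreover, if $\mu$ is $d$-balanced and $d_{\nu\mu}\ne0$, then $d_{\lambda\mu}\ne0$.
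\end{enumerate}
\end{lemma}

\begin{proof}
Let the bad hook have its gap at $y$ and its bead at $y+L$, where $L=ke$. Then $d$ divides $\ell=H_\lambda(y+L)-H_\lambda(y)$. Let $\Lambda$ be the function on $[y,\infty)$ that agrees with $H_\lambda$ on $[y,y+L]$ and satisfies $\Lambda(x+L)=\Lambda(x)+\ell$. Note that $\Lambda(y+L+1)=H_\lambda(y+L+1)+1$.

Suppose that $\Lambda(x)>H_\lambda(x)$ for all $x>y+L$. Then $\ell=L$, so $y,\dots,y+L-1$ are all gaps. Decreasing every later bead by $L$ gives a partition $\nu$ as in (i).

Otherwise, let $y'>y$ be least such that $\Lambda(y'+L+1)=H_\lambda(y'+L+1)$. Put $D(x)=\Lambda(x+L)-H_\lambda(x+L)$ for $y<x\le y'$, and $D(x)=0$ for all other $x$. Then $D>0$ on $(y,y']$ and $D(y')=1$. Define
\[ H_\nu(x)=H_\lambda(x)+D(x-L)-D(x). \]
On $[y,y'+L+1]$ we have $H_\lambda(x)=\Lambda(x)-D(x-L)$ and $H_\nu(x)=\Lambda(x)-D(x)$. So on this interval the graph of $H_\lambda$ is a period of $\Lambda$ followed by a further segment. The graph of $H_\nu$ is the same segment, translated by $-(L,\ell)$, followed by a period of $\Lambda$. Such translations preserve colours. Hence $\nu$ is a partition with $\nu\sim\lambda$. Clearly $|\nu|=|\lambda|$ and $\kappa(\nu)>\kappa(\lambda)$. Also $\nu$ has a gap at $y'$ and a bead at $y'+L$, and this hook has arm length $\ell$.

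Now let $\mu$ be $d$-balanced with base $\rho$, and suppose that $d_{\nu\mu}\ne0$. Then $\nu/\rho$ is thin and $\nu$ has a labelling. For $1\le t\le k$ the position $y'+te$ is active for $\nu$; let $c_t$ be the label on one $q_j(\nu)$ equal to it. Then
\[ \sum_{t=1}^kc_t\le\sum_{t=1}^kg_\rho(y'+te)=H_\rho(y'+L+1)-H_\rho(y'+1)\le\ell+1. \]
Since $d$ divides $\ell$ and each $c_t$, we have $\sum_tc_t\le\ell$. For $x\le y'$ we have $g_\rho(x+te-1)\le c_t$, and so
\begin{equation}\label{eq:window}
H_\rho(x+L)-H_\rho(x)=\sum_{t=1}^kg_\rho(x+te-1)\le\sum_{t=1}^kc_t\le\ell.
\end{equation}

Given $x\in(y,y']$, choose $T\ge1$ such that $x+TL\in(y',y'+L]$. Between $x$ and $x+TL$ the function $H_\nu$ increases by $T\ell+D(x)$, while $H_\rho$ increases by at most $T\ell$. As $\nu/\rho$ is thin, it follows that $D(x)=1$, that $H_\rho(x)=H_\nu(x)=\Lambda(x)-1$, and that equality holds throughout \eqref{eq:window}.

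Thus $H_\rho=\Lambda-1$ at $x$ and at $x+L$ for every $x\in(y,y']$. At these points $H_\lambda$ equals $\Lambda$ or $\Lambda-1$, and elsewhere $H_\lambda=H_\nu$. So $\lambda/\rho$ is thin.

Since $D$ is the indicator function of $(y,y']$, the $q_j(\lambda)$ are obtained from the $q_j(\nu)$ by replacing $y'+te$ with $y+te$ for $1\le t\le k$. Equality in \eqref{eq:window} at $x=y+1$ gives $g_\rho(y+te)=c_t$. So the label $c_t$ is allowed at $y+te$, and $\lambda$ has a labelling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
By Lemma~\ref{lem:bal}, $\mu$ has a base $\rho$, and no two entries of $z(\mu)$ differ by exactly one. So the column is multiplicity-free.

Suppose that $|\lambda|=|\mu|$ and $\lambda\sim\mu$. Applying Lemma~\ref{lem:move} repeatedly, we reach a partition without bad hooks, which must be $\mu$. The size has not changed, so every step was of type (ii). Hence $d_{\lambda\mu}\ne0$.

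Conversely, suppose that $d_{\lambda\mu}\ne0$, and let $f=N_\lambda-N_\mu$. Let $x\in\Z$ and $c=g_\rho(x-1)$, so that $\tau_c<x\le\tau_{c+1}$. In a labelling, each $q_j\ge x$ has label at least $c$, and each $q_j<x$ has label at most $c$. So $f(x)=0$ unless $c$ is an entry of $z(\mu)$. In that case $d$ divides $c=H_\rho(x)-H_\rho(x-e)$.

Therefore, for any $d$-periodic function $\phi$ and any runner $i$, summation by parts gives
\[ \sum_{x\in i}(H_\lambda-H_\mu)(x)\,\phi(H_\rho(x))=\sum_{x\in i}f(x)\bigl(\phi(H_\rho(x))-\phi(H_\rho(x-e))\bigr)=0. \]
A box of content $x$ in a thin shape over $\rho$ lies in column $H_\rho(x)+1$. So for all $i$ and $j$, the partitions $\lambda$ and $\mu$ have equally many boxes of residue $i$ in columns congruent to $j$ modulo $d$. Adding such a box replaces a bead of colour $(i-1,j-1)$ by a bead of colour $(i,j)$. Hence $\lambda\sim\mu$.
\end{proof}

For the Schur algebra, the theorem of Giannelli and Wildon now holds with no hypothesis on $k$ or $\gamma$.

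\begin{corollary}
Let $e=p$ be an odd prime, let $\gamma$ be a $p$-core and let $k\in\N_0$. Partition $\mathcal E_k(\gamma)$ according to the $2$-runner matrix. Each class $\mathcal X$ contains a unique $2$-balanced partition $\mu$, and $C_\mu=\sum_{\lambda\in\mathcal X}\lambda$ for every $F$ and $\xi$.
\end{corollary}

\begin{proof}
Take $d=2$, so that a partition is $2$-balanced exactly when it has no bad hook. The relation $\sim$ preserves the number of odd parts. So, by the minimality of $w_k(\gamma)$, case (i) of Lemma~\ref{lem:move} cannot occur for $\lambda\in\mathcal E_k(\gamma)$. Each class therefore contains a unique $2$-balanced partition, and Corollary~\ref{cor:balanced} applies.
\end{proof}

\subsection*{Optimality}
The blocks in Proposition~\ref{prop:sharp} are Rouquier blocks, and they exist in every weight. Number the runners in increasing order of the first gaps of the core. For $\sigma$ in the block, let $\omega(\sigma)$ be the sum of the numbers of the runners containing $q_1(\sigma),\dots,q_w(\sigma)$. We use two known results, in which $\mu$ is $e$-regular.

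First, the formula of Chuang--Tan \cite{CT} and Leclerc--Miyachi \cite{LM} shows that, in characteristic zero, if $d_{\sigma\mu}\ne0$ and $\sigma\ne\mu$ then $\omega(\sigma)<\omega(\mu)$.

Secondly, the Jantzen--Schaper theorem \cite{JM} implies that, for $\lambda\ne\mu$, we have $d_{\lambda\mu}\ne0$ if and only if $\sum_{\sigma\rhd\lambda}J_{\lambda\sigma}d_{\sigma\mu}\ne0$. Here $J_{\lambda\sigma}$ has a term $\pm\theta(k)$ for each way of obtaining $\sigma$ from $\lambda$ by removing one rim hook of length $ke$ and adding another. The signs do not depend on $F$. In characteristic zero $\theta(k)=1$ for all $k$. In positive characteristic, $\theta(k)>\theta(1)$ whenever the characteristic divides $k$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
One direction is Theorem~\ref{thm:schur}. For the other, suppose that $\mu$ is not increasing, and that its column is independent of $F$ and $\xi$.

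The active positions on runner $c$ precede those on runner $c+1$. If $q$ is active and lies on runner $c$, then $g_\mu(q)=c-b_\mu(q)$. So some active position is a gap. Hence some runner, with first gap $u$ in $\mu$, has a gap $x>u$ such that $x+e$ is a bead. Let $\lambda$ be obtained from $\mu$ by moving the bead at $x+e$ to $x$, and the bead at $u-e$ to $u$. Then $\lambda\lhd\mu$ and $\omega(\lambda)=\omega(\mu)$, so $d_{\lambda\mu}=0$.

Moving a rim hook to a runner with a smaller number decreases $\kappa$. So if $\sigma\rhd\lambda$ and $J_{\lambda\sigma}\ne0$, then $\omega(\sigma)\ge\omega(\lambda)$. The Jantzen--Schaper sum for $\lambda$ therefore reduces to $J_{\lambda\mu}$, which must vanish for every $F$ and $\xi$.

There are exactly two ways to obtain $\mu$ from $\lambda$ by moving a rim hook. The lengths are $e$ and $ke=x+e-u$, where $k\ge2$. Thus $J_{\lambda\mu}=\pm\theta(1)\pm\theta(k)$. This is non-zero if the characteristic of $F$ divides $k$. Since $e$ is prime, a suitable $F$ and $\xi$ exist in every characteristic, and we have a contradiction.
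\end{proof}

\begin{thebibliography}{99}

\bibitem{CMT} J.~Chuang, H.~Miyachi and K.~M. Tan, \emph{Parallelotope tilings and $q$-decomposition numbers}, Adv. Math. \textbf{321} (2017), 80--159.

\bibitem{CT} J.~Chuang and K.~M. Tan, \emph{Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module}, J. Algebra \textbf{248} (2002), 765--779.

\bibitem{Donkin} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem{Fayers} M.~Fayers, \emph{Decomposition numbers for weight three blocks of symmetric groups and Iwahori--Hecke algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1341--1376.

\bibitem{GW} E.~Giannelli and M.~Wildon, \emph{Foulkes modules and decomposition numbers of the symmetric group}, J. Pure Appl. Algebra \textbf{219} (2015), 255--276.

\bibitem{HT} D.~J. Hemmer and P.~Turek, \emph{New columns in decomposition matrices of symmetric groups for every block}, arXiv:2606.28731 (2026).

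\bibitem{HT2} D.~J. Hemmer and P.~Turek, \emph{Divisible arm lengths, crystal reflections, and enumeration of newly found decomposition columns}, arXiv:2606.28305 (2026).

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{JLM} G.~James, S.~Lyle and A.~Mathas, \emph{Rouquier blocks}, Math. Z. \textbf{252} (2006), 511--531.

\bibitem{JM} G.~James and A.~Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. (3) \textbf{74} (1997), 241--274.

\bibitem{LLT} A.~Lascoux, B.~Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. \textbf{181} (1996), 205--263.

\bibitem{LM} B.~Leclerc and H.~Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002), 290--312.

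\bibitem{LT} B.~Leclerc and J.-Y. Thibon, \emph{Canonical bases of $q$-deformed Fock spaces}, Internat. Math. Res. Notices (1996), no.~9, 447--456.

\bibitem{Mathas} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem{Richards} M.~J. Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 383--402.

\bibitem{Speyer} L.~Speyer, \emph{The minimal counterexample to James's conjecture}, arXiv:2601.08218 (2026).

\bibitem{Turek} P.~Turek, \emph{Mullineux map: $d$-balanced partitions and $d$-runner matrices}, arXiv:2504.03864 (2025).

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999), 267--297; section numbers as in arXiv:math/9803023.

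\bibitem{Williamson} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\end{thebibliography}

\end{document}
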